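\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the generalized Roberts characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a unit $d$-interval graph if its vertices can be represented by
unions of $d$ intervals of length one, not necessarily disjoint, so that
adjacency corresponds to intersection. Ardévol Martínez, Rizzi, Saffidine,
Sikora and Vialette proved that an interval graph has such a representation
exactly when it is $K_{1,2d+1}$-free, and that one can then be found in linear
time. We give a short, self-contained proof of their theorem. We redraw the
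graph with intervals of lengths between $1$ and $2d-1$, and then keep every
other unit of each interval. A single rule treats all the vertices. Roberts'
characterization of unit interval graphs is not used, and comes out as the
case $d=1$.
\end{abstract}

\section{Introduction}

An interval graph records which pairs in a family of intervals on the real line
have a common point. In scheduling and allocation, one task often occupies
several periods. This led to the study of \emph{$d$-interval graphs}, in which a
vertex is represented by a union of $d$ intervals~\cite{TH79}. In both models, a
representation is called \emph{unit} when all of its intervals have length one.

Roberts~\cite{Roberts69} showed in 1969 that the claw $K_{1,3}$ is the only
obstruction to a unit representation of an interval graph; short proofs appear
in~\cite{BW99,Gardi07}. With $d$ unit intervals per vertex, the corresponding
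obstruction is the star $K_{1,2d+1}$. Ardévol Martínez, Rizzi, Saffidine, Sikora
and Vialette~\cite{ARSSV24} proved that, among interval graphs, it is again the
only one. They also showed that this fails if the $d$ intervals of a vertex are
required to be disjoint.

Their proof cuts the intervals of a given representation into pieces, keeping
the two ends of each interval and leaving no other interval inside a gap. The
cuts depend on whether the largest star centered at the vertex has at most
three leaves or more, with separate rules for three leaves and for each parity,
and they are located by two auxiliary families of intervals. A further case
analysis shows that the pieces form a claw-free graph. An algorithmic version of
Roberts' theorem then gives them unit length.

We keep the idea of cutting, but we fix the lengths \emph{first}. If all lengths
lie between $1$ and $2d-1$, then each interval can be replaced by $d$ unit
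intervals with gaps of length at most one. No interval fits in such a gap, so no
edge is lost. There is no claw-freeness to verify, because the pieces already
have unit length.

The existence of a representation with these lengths is a known result.
Fishburn~\cite{Fishburn83,Fishburn85} proved, in the language of interval
orders, that for every integer $k\geq1$, a $K_{1,k+2}$-free interval graph has a
representation with all lengths in $[1,k]$; see also~\cite{FG85}. Boyadzhiyska,
Isaak and Trenk~\cite{BIT18} gave a simpler proof, and a polynomial-time
algorithm, by analyzing negative cycles in a weighted digraph. We do not assume
Fishburn's theorem. We prove it in a few lines, by an explicit construction that
runs in linear time. Our coordinates are read from a rooted tree, as a depth
plus a fraction given by a traversal. This device comes from the unit interval
models of Corneil, Kim, Natarajan, Olariu and Sprague~\cite{CKNOS95}. Our
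contribution is to observe that such coordinates also yield Fishburn's bound,
and that this bound yields the theorem of~\cite{ARSSV24}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:unit} contains
the whole proof. Section~\ref{sec:disjoint} explains when the pieces can be made
disjoint. Section~\ref{sec:conclusion} closes with some remarks.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, with $n$ vertices and $m$ edges. Unless we say
otherwise, intervals are closed and bounded, and they may be single points. An
\emph{interval representation} of $G$ assigns an interval $I_v=[l(v),r(v)]$ to
each vertex $v$, so that two distinct vertices are adjacent exactly when their
intervals meet. We write $u\prec v$ when $r(u)<l(v)$. This relation is
transitive, and $u,v$ are distinct and non-adjacent exactly when $u\prec v$ or
$v\prec u$.

A \emph{unit $d$-interval representation} is defined in the same way, with a
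union of $d$ intervals of length one in place of $I_v$. As in~\cite{ARSSV24},
these $d$ intervals may overlap. In particular they may coincide, and a repeated
interval need only be listed once. The representation is \emph{disjoint} if the
$d$ intervals of each vertex are pairwise disjoint. A graph is
\emph{$K_{1,t}$-free} if no vertex has $t$ pairwise non-adjacent neighbors.

We use one external result, and only for the running time: given an interval
graph, an interval representation with endpoints in $\{1,\dots,2n\}$ can be
computed in $O(n+m)$ time~\cite{BL76}.

\section{Unit $d$-interval graphs}\label{sec:unit}

In this section we prove the following theorem, which is stated
in~\cite{ARSSV24} for $d\geq2$.

\begin{theorem}\label{thm:main}
Let $d\geq1$ be an integer. An interval graph $G$ is a unit $d$-interval graph
if and only if it is $K_{1,2d+1}$-free. In that case, a unit $d$-interval
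representation of $G$ can be computed in $O(n+m)$ time.
\end{theorem}

Necessity is immediate. A unit interval meets at most two pairwise disjoint unit
intervals, since the middle one of three would lie in its interior. Hence a
vertex represented by $d$ unit intervals has at most $2d$ pairwise non-adjacent
neighbors.

For sufficiency, the idea is to start each new interval just over one unit after
the start of the last interval that must avoid it. A long interval then spans a
long chain of disjoint intervals, which gives a large induced star. To keep the
small excesses from adding up to a whole unit, we confine the starting points to
nested slots.

\paragraph{Algorithm.}
Start from any interval representation of $G$.

\begin{description}
\item[Step 1 (order).]
Replace each $l(v)$ by the smallest right endpoint that is at least $l(v)$. This
does not change $\prec$, and now every left endpoint is also a right endpoint.
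Number the vertices $1,\dots,n$ by increasing $l$, breaking ties by increasing
$r$. Put
\[
p(v)=\max\bigl(\{0\}\cup\{u : u\prec v\}\bigr),
\qquad
q(v)=\max\{u : l(u)\leq r(v)\}.
\]
The function $p$ is non-decreasing and $p(v)<v$. Thus $p$ is the parent function
of a tree on $\{0,1,\dots,n\}$ with root $0$.

\item[Step 2 (slots).]
Let $s(v)$ be the number of nodes in the subtree rooted at $v$, including $v$.
Give each node $v$ a half-open \emph{slot}
$S_v=\bigl[x_v,\,x_v+\frac{s(v)}{n+1}\bigr)$ as follows. The root gets
$S_0=[0,1)$. Once $S_w$ is known, shift it one unit to the right, discard an
initial segment of length $\frac1{n+1}$, and divide the rest among the children
of $w$, from left to right in increasing order. The lengths fit exactly, since
the values of $s$ at these children sum to $s(w)-1$. For every $v\geq1$ we obtain
\begin{equation}\label{eq:nest}
S_v\subseteq S_{p(v)}+1
\qquad\text{and}\qquad
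x_v>x_{p(v)}+1 .
\end{equation}

\item[Step 3 (intervals).]
For each vertex $v$, put $y_v=\max\{x_v+1,\;x_{q(v)}\}$ and $J_v=[x_v,y_v]$.

\item[Step 4 (pieces).]
Represent $v$ by the union $D_v$ of the $d$ \emph{pieces} $[a_i,a_i+1]$, where
\[
a_i=\min\{x_v+2i,\;y_v-1\},\qquad i=0,\dots,d-1 .
\]
\end{description}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.36cm,y=0.85cm,font=\small]
  \foreach \a/\b/\i in {0/6/0,7/11/1,11/12/2,14/17/3,21/23/4,28/29/5}{
    \draw[fill=black!12] (\a,0) rectangle (\b,0.3);
    \path (\a,0.3) -- (\b,0.3) node[midway,above] {$S_{\i}$};}
  \foreach \a/\b/\i in {7/13/1,14/20/3,21/27/4,28/34/5}{
    \draw[thick] (\a,-1) -- (\b,-1) node[midway,above] {$J_{\i}$};}
  \draw[thick] (11,-1.9) -- (28,-1.9) node[midway,above] {$J_2$};
  \draw[very thick,red] (11,-2.4) -- (17,-2.4);
  \draw[very thick,red] (22,-2.4) -- (28,-2.4);
  \node[red,left] at (11,-2.4) {$D_2$};
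  \draw[->] (0,-3) -- (35,-3);
  \foreach \a/\i in {0/0,6/1,12/2,18/3,24/4,30/5}{
    \draw (\a,-2.92) -- (\a,-3.08) node[below] {$\i$};}
\end{tikzpicture}
\caption{The construction for $K_{1,4}$ and $d=2$. The center is vertex $2$, and
the parents are $p(1)=p(2)=0$, $p(3)=1$, $p(4)=3$ and $p(5)=4$. The two pieces
of the center are drawn in red.}
\label{fig:example}
\end{figure}

Figure~\ref{fig:example} shows an example. We first check that the slots follow
the numbering.

\begin{claim}\label{cl:order}
If $0\leq u<v\leq n$, then $S_u$ lies entirely to the left of $S_v$. In
particular, $x_u<x_v$.
\end{claim}

\begin{proof}
We use induction on $v$. For $u=0$, note that $S_v\subseteq[1,\infty)$
by~\eqref{eq:nest}. For siblings, the claim holds by construction. Otherwise
$p(u)<p(v)<v$, so $S_{p(u)}$ lies to the left of $S_{p(v)}$, and we conclude
by~\eqref{eq:nest}.
\end{proof}

The next two claims prove Fishburn's theorem. Each $J_v$ has length at least one
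by definition.

\begin{claim}\label{cl:rep}
The intervals $J_v$ form an interval representation of $G$.
\end{claim}

\begin{proof}
Let $u<v$ be vertices. If they are adjacent, then $v\leq q(u)$. Hence
$x_u<x_v\leq x_{q(u)}\leq y_u$, and $x_v\in J_u$. If they are not adjacent, then
$u\prec v$, so $u\leq p(v)$ and $q(u)<v$. The first inequality gives
$x_u+1\leq x_{p(v)}+1<x_v$, and the second gives $x_{q(u)}<x_v$. Thus $y_u<x_v$.
\end{proof}

\begin{claim}\label{cl:length}
Let $k\geq1$ be an integer. If $J_u$ has length greater than $k$, then $u$ has
$k+2$ pairwise non-adjacent neighbors.
\end{claim}

\begin{proof}
Put $v_0=q(u)$, so that $x_{v_0}=y_u>x_u+k$. Climb the tree from $v_0$, setting
$v_{j+1}=p(v_j)$. By~\eqref{eq:nest}, the slot of $v_j$ contains the point
$x_{v_0}-j$. For $j\leq k$ this point lies to the right of $x_u$, so $v_j\geq u$
by Claim~\ref{cl:order}. In particular, the first $k$ steps do not reach the
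root, and $v_k\prec\dots\prec v_0$.

We have $v_k\geq u$ and $r(v_k)<l(v_0)\leq r(u)$, so the tie-breaking rule of
Step~1 forces $l(v_k)>l(u)$. Again by Step~1, some vertex $w$ has $r(w)=l(u)$.
Therefore
\[
w\prec v_k\prec\dots\prec v_0 .
\]
The intervals of these $k+2$ vertices are pairwise disjoint. They all meet
$I_u$, because $r(w)=l(u)$ and $l(v_0)\leq r(u)$. Hence none of these vertices
is $u$, and all are neighbors of $u$.
\end{proof}

It remains to see that cutting loses no edge.

\begin{claim}\label{cl:cut}
If $G$ is $K_{1,2d+1}$-free, then the sets $D_v$ form a unit $d$-interval
representation of $G$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:length} with $k=2d-1$, every $J_u$ has length between $1$ and
$2d-1$. So the pieces of $u$ lie in $J_u$, the first starts at $x_u$, and the
last ends at $y_u$. Any gap between consecutive pieces is an open interval of
length at most one, and cannot contain a closed unit interval. Consequently,
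every unit interval that meets $J_u$ also meets $D_u$.

Now let $u<v$. If $u$ and $v$ are adjacent, then $x_v\in J_u$, so the piece
$[x_v,x_v+1]$ of $v$ meets $D_u$. If they are not, then
$D_u\cap D_v\subseteq J_u\cap J_v=\emptyset$ by Claim~\ref{cl:rep}.
\end{proof}

Finally, we bound the running time. Compute a representation with endpoints in
$\{1,\dots,2n\}$. Step~1 takes $O(n)$ time: one scan moves the left endpoints,
radix sort gives the numbering, and $p$ and $q$ are read from tables of prefix
maxima. Steps~2 and~3 also take $O(n)$ time, with a backward pass for the
subtree sizes and forward passes for the coordinates. In Step~4 we stop at the
first piece that ends at $y_v$, since the later ones repeat it. By
Claim~\ref{cl:length}, $J_v$ has length at most $\deg(v)+1$, so this takes
$O(1+\deg(v))$ time. All endpoints are multiples of $\frac1{n+1}$ in $[0,n+2]$,
and can be stored as integers of $O(\log n)$ bits. The total time is $O(n+m)$,
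independently of $d$, and Theorem~\ref{thm:main} is proved. \qed

\section{Disjoint unit $d$-interval graphs}\label{sec:disjoint}

The construction of~\cite{ARSSV24} produces overlapping pieces only at vertices
whose largest induced star has exactly three leaves. The lengths of the
intervals $J_v$ explain this exception. Let $c(v)$ be the largest number of
pairwise non-adjacent neighbors of $v$.

\begin{corollary}[see~\cite{ARSSV24}]
A $K_{1,2d+1}$-free interval graph in which no vertex has $c(v)=3$ is a disjoint
unit $d$-interval graph.
\end{corollary}

\begin{proof}
Let $\lambda\in[1,2d-1]$ be the length of $J_v$. If $c(v)\leq2$, then
$\lambda=1$ by Claim~\ref{cl:length}, and we keep $J_v$. If $c(v)\geq4$, the
interior of $J_v$ contains two disjoint intervals of length at least one, so
$\lambda>2$. Then $t=\lceil(\lambda+1)/2\rceil$ satisfies $2\leq t\leq d$ and
$t<\lambda\leq2t-1$. Replace $J_v$ by $t$ equally spaced unit intervals, the
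first starting at $x_v$ and the last ending at $y_v$. The gaps have length
$(\lambda-t)/(t-1)\in(0,1]$. So these pieces are disjoint, and the proof of
Claim~\ref{cl:cut} applies. Complete each vertex to $d$ intervals with unit
intervals that meet no other.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Steps~1 to~3 do not depend on $d$, so a single representation serves for all
values of $d$. The algorithm also certifies a negative answer: if some $J_u$ is
longer than $2d-1$, the proof of Claim~\ref{cl:length} lists the leaves of an
induced $K_{1,2d+1}$.

In the disjoint setting, the only intervals that we cannot cut are those with
length in $(1,2]$, and the counterexample of~\cite{ARSSV24} shows that this
obstacle is real. We do not settle the question, raised in that paper, of
characterizing or efficiently recognizing the interval graphs that have a
disjoint unit $d$-interval representation.

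\end{document}
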